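\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vol}{\operatorname{vol}}

\title[Almost all toric Fanos of given rank are slope-unstable]{Almost all
smooth toric Fano varieties of given Picard rank have unstable tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
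\subjclass[2020]{14M25 (primary); 14J45, 14J60, 32Q20, 52B20, 05A16 (secondary)}
\keywords{Toric Fano varieties, tangent bundle, slope stability,
K\"ahler--Einstein metrics, asymptotic enumeration}

\begin{document}

\begin{abstract}
We count smooth toric Fano $n$-folds of any fixed Picard rank $\rho\ge3$ as
$n\to\infty$. The logarithm of their number is asymptotic to
$c_\rho n^{(\rho-1)/\rho}$, with an explicit constant $c_\rho$. For those with
anticanonically stable tangent bundle the logarithm has exact order
$n^{(\rho-2)/(\rho-1)}$, and the order is unchanged if semistability for an
arbitrary K\"ahler class is allowed. For the K\"ahler--Einstein ones it is
bounded by a still smaller power of $n$.

Thus in each rank almost no tangent bundle is Hermitian--Einstein for any
K\"ahler form, and almost no variety with stable tangent bundle is
K\"ahler--Einstein. Almost every variety is a projective bundle whose relative
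tangent bundle is destabilizing, as Peternell's conjecture predicts. The proofs
use no classification. They study the classes of the invariant prime divisors
in the Picard lattice, which semistability pushes towards a hyperplane and a
K\"ahler--Einstein metric puts in convex position.
\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler--Einstein metric on a Fano manifold $X$ makes $T_X$ polystable with
respect to $-K_X$, and polystability is equivalent to the existence of a
Hermitian--Einstein metric on $T_X$ \cite{Kobayashi,UY}. It is natural to ask
how restrictive these two conditions are and how far apart they lie. For toric
varieties both can be read from the moment polytope, the first from its
barycenter \cite{Mabuchi,WZ} and the second from the volumes of its facets
\cite{HNS}.

What is known about their frequency comes from low dimension or small Picard
rank. Steffens \cite{Steffens} treated three-folds, Reynolds \cite{Reynolds}
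toric four-folds, and Hering, Nill and S\"u\ss{} \cite{HNS} toric varieties of
rank two. Wuebben \cite{Wuebben} carried the census through dimension six,
where $636$ of the $7622$ smooth toric Fano varieties have stable tangent
bundle and $13$ of those are K\"ahler--Einstein. He observed that both
proportions fall with the dimension, and asked for the asymptotics of the
stable, polystable and K\"ahler--Einstein fractions
\cite[\S8.3, Question~4]{Wuebben}.

This paper answers that question in each Picard rank. Let $F_\rho(n)$ be the
number of isomorphism classes of smooth complex toric Fano $n$-folds of Picard
rank $\rho$. Among them, let $S_\rho(n)$ count those with $(-K)$-stable tangent
bundle, $S^+_\rho(n)$ those whose tangent bundle is semistable for at least one
K\"ahler class, and $E_\rho(n)$ those that are K\"ahler--Einstein. Put
\[
c_\rho=\rho\left(\frac{\zeta(\rho)}{(\rho-1)^{\rho-1}}\right)^{1/\rho},
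\qquad \beta_3=\frac15,\qquad
\beta_\rho=\frac{(\rho-2)(\rho-3)}{(\rho-2)^2+1}\quad(\rho\ge4).
\]

\begin{theorem}[Asymptotic census; Theorems~\ref{thm:total},
\ref{thm:typical}, \ref{thm:KE} and~\ref{thm:lower}]\label{thm:main}
Fix $\rho\ge3$. As $n\to\infty$,
\begin{enumerate}
\item $\log F_\rho(n)\sim c_\rho\, n^{(\rho-1)/\rho}$;
\item $\log S_\rho(n)\asymp\log S^+_\rho(n)\asymp n^{(\rho-2)/(\rho-1)}$;
\item $\log E_\rho(n)=O(n^{\beta_\rho}\log n)$, where
$\beta_\rho<(\rho-2)/(\rho-1)$.
\end{enumerate}
\end{theorem}

The first few exponents are as follows.
\begin{center}
\begin{tabular}{lcccc}
\toprule
$\rho$ & 3 & 4 & 5 & 6\\
\midrule
all varieties & $2/3$ & $3/4$ & $4/5$ & $5/6$\\
stable, polystable or semistable & $1/2$ & $2/3$ & $3/4$ & $4/5$\\
K\"ahler--Einstein (upper bound) & $1/5$ & $2/5$ & $3/5$ & $12/17$\\
\bottomrule
\end{tabular}
\end{center}
We draw three conclusions.

\emph{First, stability costs exactly one Picard rank.} Stable tangent bundles
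in rank $\rho$ have the growth exponent of all toric Fano manifolds of rank
$\rho-1$. The stable, polystable and K\"ahler--Einstein fractions are all equal
to $\exp(-(c_\rho+o(1))n^{(\rho-1)/\rho})$. Freedom to choose the polarization
does not change this.

\emph{Second, instability almost always has a geometric cause.} Peternell
\cite[Conjecture~3.21]{Peternell} conjectured that an unstable tangent bundle
of a Fano manifold is destabilized by the relative tangent sheaf of a Mori
fibration. There are counterexamples \cite{Kanemitsu}, including a toric one
\cite{Reynolds}. The next theorem shows that toric counterexamples are rare.

\begin{theorem}[The typical variety; Theorem~\ref{thm:typical} and
Corollary~\ref{cor:uniform}]
There is an absolute constant $\kappa$ with the following property. For all $n$
and all $\rho\ge3$, with at most $\exp(\kappa^\rho n^{(\rho-2)/(\rho-1)})$
exceptions, a smooth toric Fano $n$-fold of rank $\rho$ is a projective bundle
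$X\to Y$ such that $T_{X/Y}$ destabilizes $T_X$ with respect to $-K_X$, and
$T_X$ is unstable for every K\"ahler class. For an absolute constant $c>0$, the
exceptions form a proportion at most $e^{-\sqrt n}$ whenever
$3\le\rho\le c(\log n)^{1/3}$.
\end{theorem}

\emph{Third, a stable tangent bundle almost never comes from a
K\"ahler--Einstein metric.} By (2) and (3), the K\"ahler--Einstein proportion of
the stable varieties is at most $\exp(-c\,n^{(\rho-2)/(\rho-1)})$, with $c>0$
depending on $\rho$. The reason is an obstruction that holds in every dimension
and rank and can be checked without computing any volume.

\begin{theorem}[Convex position; Theorem~\ref{thm:convex}]
On a K\"ahler--Einstein toric Fano manifold, the class of each invariant prime
divisor is a vertex of the convex hull of all these classes in
$\Pic(X)_\RR$.
\end{theorem}

We do not determine the fractions when all Picard ranks are counted together.
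That form of the question remains open and is discussed in
Section~\ref{sec:open}.

\subsection*{Related work}
Smooth projective toric varieties have been classified in ranks two, three and
four \cite{Kleinschmidt,Batyrev91,CJV}. In rank two only $O(n)$ of them have a
semistable tangent bundle for some polarization \cite[Theorem~1.4]{HNS}, which
is why we take $\rho\ge3$. Chen and Lai \cite{ChenLai} study destabilizing
sheaves on general Fano varieties by the foliated minimal model program.

Several ideas used below have earlier sources. Grouping divisor classes modulo
two is the device by which Choi and Park \cite{ChoiPark} bounded the number of
primitive collections in terms of the rank. The vertex chosen in
Lemma~\ref{lem:coords} is a special facet in the sense of \O bro \cite{Obro};
compare Casagrande \cite{Casagrande}. The inequality in
Lemma~\ref{lem:weights}(2) is the log-concavity estimate familiar from the
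subspace concentration conditions \cite{HenkLinke}. The proof of
Theorem~\ref{thm:convex} adapts the transport argument of Busemann and Ball
\cite{Busemann,Ball}. The use of zero-sum twists, Jensen's inequality and the
divergence theorem in Section~\ref{sec:twists} is modelled on
\cite[\S7]{Wuebben}.

\section{Preliminaries}

Throughout, $X$ is a smooth toric Fano $n$-fold of Picard rank $\rho$, with
$n\ge2$. The letter $\kappa\ge1$ denotes an absolute constant that may increase
from line to line, and $\|\cdot\|$ is the $\ell^1$-norm.

\subsection{Divisor classes and the moment polytope}
Let $I$ index the rays. Write $u_v$ for their primitive generators and
$d_v\in\Pic X$ for the classes of the invariant prime divisors. We have
$|I|=n+\rho\le3n$ by \cite{Casagrande}, and $-K_X=\sum_vd_v$. A curve class $C$
is the same as a relation $\sum_v(d_v\cdot C)u_v=0$. For $D\in\Pic(X)_\RR$ put
\[
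P_D=\Bigl\{b\in\RR_{\ge0}^I:\ \sum_v b_vd_v=D\Bigr\},\qquad P=P_{-K_X}.
\]
The substitution $b_v=1+\langle m,u_v\rangle$ identifies $P$ with the
anticanonical polytope. In particular, $X$ is determined by the multiset of the
$d_v$. Conversely, isomorphic toric Fano manifolds have isomorphic fans
\cite{Batyrev99}.

The function $D\mapsto\log\vol P_D$ is concave by the Brunn--Minkowski
inequality. It is strictly concave on the ample cone: there
$\vol P_D=D^n/n!$, and the Hessian of $\log D^n$ is negative definite by the
Hodge index theorem.

Call $B\subset I$ a \emph{support} if it is the set of nonzero coordinates of a
vertex of $P$. Supports are the complements of the maximal cones. By smoothness
$(d_v)_{v\in B}$ is a basis of $\Pic X$. Let $(C_{B,v})_{v\in B}$ be the dual
basis of curve classes. At this vertex there is one edge for each $y\notin B$,
given by
\begin{equation}\label{eq:edge}
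b_y=t,\qquad b_v=(-K_X-td_y)\cdot C_{B,v}\quad(v\in B).
\end{equation}
It ends at a vertex with support $B-v+y$ for some $v\in B$, and then
\begin{equation}\label{eq:pivot}
d_y\cdot C_{B,v}=1 .
\end{equation}
Indeed, this number is positive because $b_v$ decreases along the edge, and it
is a unit because both supports give bases.

\subsection{Primitive relations}
A primitive collection is a minimal set of rays not spanning a cone. Its
primitive relation expresses the sum of its generators in the smallest cone
containing that sum. This relation is an effective curve class. Its
coefficients are $1$ on the collection and nonpositive elsewhere
\cite{Batyrev91}. A smooth projective toric variety is Fano exactly when all
its primitive relations have positive anticanonical degree \cite{Batyrev99}.

\begin{lemma}\label{lem:coords}
There are linearly independent primitive relations $\Gamma_1,\dots,\Gamma_\rho$
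with $\sum_l(-K_X\cdot\Gamma_l)\le n+\rho$. The map
$\iota(D)=(D\cdot\Gamma_l)_l$ embeds $\Pic X$ in $\ZZ^\rho$, and
$\sum_v\|\iota(d_v)\|\le6\rho n$.
\end{lemma}

\begin{proof}
Since $(1,\dots,1)\in P$, some vertex $b$ has $\sum_vb_v\le n+\rho$. Let $B$ be
its support. For $v\in B$ the set $(I\setminus B)+v$ contains a primitive
collection, which must contain $v$. Let $\Gamma_v$ be its relation. Then
$d_v\cdot\Gamma_v=1$ and $d_y\cdot\Gamma_v\le0$ for $y\in B-v$, so
\[
0<-K_X\cdot\Gamma_v=\sum_{y\in B}b_y\,(d_y\cdot\Gamma_v)\le b_v .
\]
This gives the bound on the degrees. It also shows that the matrix
$(b_y\,d_y\cdot\Gamma_v)_{v,y\in B}$ is strictly diagonally dominant, hence
invertible. Finally, the positive coefficients of $\Gamma_v$ sum to at most
$3n$ and outweigh the negative ones.
\end{proof}

Lemma~\ref{lem:coords} and its proof apply equally to $\PP^1$.

\subsection{Slopes}
For a K\"ahler class $\omega$ define the linear form and the \emph{weights}
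\[
\gamma(D)=\frac{n\,D\cdot\omega^{n-1}}{-K_X\cdot\omega^{n-1}},
\qquad w_v=\gamma(d_v)>0 .
\]
Thus degrees are normalized so that $T_X$ has slope one, and $\sum_vw_v=n$. A
subspace $V$ spanned by ray generators defines a subsheaf of $T_X$ of rank
$\dim V$ and first Chern class $\sum_{u_v\in V}d_v$. By
\cite[Proposition~1.2]{HNS}, $T_X$ is $(-K)$-stable if and only if, for
$\omega=-K_X$,
\begin{equation}\label{eq:criterion}
\sum_{u_v\in V}w_v<\dim V\qquad\text{for all such $V$ with } 0<\dim V<n .
\end{equation}

Let $s_v$ be the mean of $b_v$ over $P$. By \cite{Mabuchi,WZ}, $X$ is
K\"ahler--Einstein if and only if $s_v=1$ for all $v$. The part of $P$ where
$b_v\ge t$ is a translate of $P_{-K_X-td_v}$, so
\begin{equation}\label{eq:survival}
s_v=\int_0^\infty G_v(t)\,dt,\qquad
G_v(t)=\frac{\vol P_{-K_X-td_v}}{\vol P}.
\end{equation}
For $\omega=-K_X$ we have $w_v=-G_v'(0)$, which is the lattice measure of the
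facet $b_v=0$ divided by $\vol P$.

\begin{lemma}\label{lem:weights}
\leavevmode
\begin{enumerate}
\item If $T_X$ is $\omega$-semistable, then $\sum_v|1-w_v|=\rho$.
\item If $\omega=-K_X$, then $w_vs_v\le1$ for all $v$ and
$\sum_v(1-w_vs_v)=\rho$, with no stability assumption.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subsheaf defined by the line through $u_v$ gives $w_v\le1$, and
$\sum_v(1-w_v)=|I|-n$.
(2) Log-concavity gives $G_v(t)\le e^{-w_vt}$, whence $s_v\le1/w_v$. On $P$ we
have $\sum_vw_vb_v=\gamma(-K_X)=n$, and averaging gives $\sum_vw_vs_v=n$.
\end{proof}

\section{Divisor classes modulo two}

A \emph{parity class} is a nonempty fibre $J\subset I$ of the map
$v\mapsto d_v\bmod 2\Pic X$. There are at most $2^\rho$ of them. We write
$\dim J$ for the dimension of the affine span of $\{d_v:v\in J\}$.

By a \emph{projective bundle} we mean a toric $\PP^k$-bundle $X\to Y$, $k\ge1$,
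over a smooth toric variety. Its \emph{fibre rays} form a set
$\Phi=\{0,\dots,k\}\subset I$ with $\sum_{i\in\Phi}u_i=0$.

\begin{proposition}[dichotomy]\label{prop:dichotomy}
Let $\rho\ge2$ and let $J$ be a parity class. Then $\dim J\le\rho-1$. If
equality holds, then $X$ is a projective bundle whose set of fibre rays
contains $J$.
\end{proposition}

\begin{proof}
Every ray belongs to some support, and a support contains at most one element
of $J$. Let $B$ be a support containing $j\in J$, and let $i\in J-j$. The
numbers $d_i\cdot C_{B,v}$ with $v\ne j$ are even. By \eqref{eq:pivot} the edge
belonging to $i$ therefore ends at $B-j+i$, and $d_i\cdot C_{B,j}=1$. So all
$d_i$ with $i\in J$ lie on the affine hyperplane $d\cdot C_{B,j}=1$.

Suppose $\dim J=\rho-1$. Then this hyperplane is unique, so $C=C_{B,j}$ is
independent of $B$ and $j$. At each vertex of $P$ the sum $\sum_{i\in J}b_i$
equals either $0$ or $-K_X\cdot C$.

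Fix $j\in J$ and let $B$ be any support containing $j$. If $y\in B-j$, then
$d_y\cdot C=0$. If $y\notin B\cup J$ and $d_y\cdot C\ne0$, then by
\eqref{eq:edge} the sum $\sum_{i\in J}b_i=b_j$ is not constant along the edge
belonging to $y$. It must fall to zero, so this edge ends at $B-j+y$ and
$d_y\cdot C=1$. Hence $C$ is a relation $\sum_{i\in\Phi}u_i=0$ with
$\Phi\supset J$. Moreover $B\cap\Phi=\{j\}$, and $B-j+i$ is a support for each
$i\in\Phi$.

We claim that every support has this form. Two supports differing by one
exchange belong to adjacent vertices. So from $B-j+i$ the edge belonging to
$y\in\Phi$ leads to $B-j+y$. If $y\notin\Phi\cup B$, the edge from $B$
belonging to $y$ keeps $b_j$ constant and leads to a support $B'\ni j$. The
edge from $B-j+i$ belonging to $y$ then leads to $B'-j+i$. The claim follows
because the graph of $P$ is connected.

The simplicial complex of the fan is therefore the join of the boundary of the
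simplex on $\Phi$ with a complex on $I\setminus\Phi$. Thus $\Phi$ is a
primitive collection with sum zero that is disjoint from all other primitive
collections. By \cite[Proposition~4.1]{Batyrev91}, $X$ is a projective bundle
with fibre rays $\Phi$.
\end{proof}

Let $X\to Y$ be a projective bundle with $r=\rho-1\ge1$. Regard $\Pic Y$ as a
subgroup of $\Pic X$. It contains the differences $d_j-d_i$ for $i,j\in\Phi$,
and $-K_Y=\sum_{v\notin\Phi}d_v$. The restriction of $-K_X$ to the invariant
section disjoint from the $i$-th fibre divisor is the ample class
\[
A_i=-K_Y+\sum_{j\in\Phi}(d_j-d_i).
\]
The average of the $A_i$ is $-K_Y$, so $Y$ is Fano. For each $Y$ fix relations
$\Gamma_1,\dots,\Gamma_r$ as in Lemma~\ref{lem:coords}. Define the
\emph{twists} $a_0,\dots,a_k\in\ZZ_{\ge0}^r$ by
\[
a_{jl}=\max_{i\in\Phi}\,(d_i-d_j)\cdot\Gamma_l .
\]

\begin{lemma}\label{lem:twists}
The variety $X$ is determined by $Y$ and the multiset of twists, and
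$\sum_j\|a_j\|\le\dim Y$.
\end{lemma}

\begin{proof}
The equalities $(d_j-d_0)\cdot\Gamma_l=a_{0l}-a_{jl}$ determine the classes
$d_j-d_0\in\Pic Y$, hence the bundle. Choose $i$ attaining the maximum for a
given $l$. Then $A_i\cdot\Gamma_l\ge1$ reads
$\sum_ja_{jl}\le-K_Y\cdot\Gamma_l-1$. Now sum over $l$.
\end{proof}

\begin{example}\label{ex:bundles}
Given $m_1,\dots,m_r\ge1$ and $a_0,\dots,a_k\in\ZZ^r$ with $k\ge1$, let
$X(m_\bullet;a_\bullet)$ be the projectivization of
$\bigoplus_i\mathcal O(a_i)$ over $\prod_l\PP^{m_l}$. Its divisor classes are
the hyperplane classes $H_l$, each occurring $m_l+1$ times, and
$d_i=\xi-\sum_la_{il}H_l$, where $\xi$ is the tautological class. The primitive
collections are $\Phi$ and the $r$ sets of rays of the factors. The variety is
Fano if and only if
\begin{equation}\label{eq:fano}
\sum_i\bigl(a_{il}-\min_ja_{jl}\bigr)\le m_l\qquad\text{for all }l .
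\end{equation}
Once the $\rho=r+1$ primitive collections are ordered, their relations
determine the multiset $a_\bullet$ up to translation. So at most $\rho!$
translation classes of multisets give the same variety.
\end{example}

\section{The enumeration}

\begin{lemma}\label{lem:partitions}
\leavevmode
\begin{enumerate}
\item For $e,T\ge1$, at most $\exp(\kappa^eT^{e/(e+1)})$ multisets of nonzero
vectors of $\ZZ^e$ have $\sum\|a\|\le T$.
\item Fix $r\ge1$ and $\epsilon\in\{0,1\}$. Let $\pi_\epsilon(T)$ be the number
of multisets of nonzero vectors of $\ZZ_{\ge0}^r$ with
$\sum(\|a\|+\epsilon)\le T$. Then
$\log\pi_\epsilon(T)\sim c_{r+1}T^{r/(r+1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $0<t\le1$ the logarithm of the number in question is at most
\[
tT-\sum_{a\ne0}\log(1-e^{-t\|a\|})
=tT+\sum_{j\ge1}\frac{(1+x_j)^e-1}{j},\qquad
x_j=\frac2{\exp(jt)-1}\le\frac2{jt}.
\]
Since $(1+x)^e-1\le2^e(x+x^e)$, this is at most $tT+2\zeta(2)4^et^{-e}$. Take
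$t=T^{-1/(e+1)}$.

(2) The logarithm of the generating function is
\[
\sum_{j\ge1}\frac{e^{-\epsilon jt}}{j}\bigl((1-e^{-jt})^{-r}-1\bigr)
\sim\zeta(r+1)\,t^{-r}\qquad(t\to0)
\]
by dominated convergence, since $x^r((1-e^{-x})^{-r}-1)$ is bounded for $x>0$.
We apply the Tauberian theorem of Hardy and Ramanujan \cite{HR}: if $p_j\ge0$
and $\log\sum_jp_je^{-jt}\sim At^{-r}$, then
$\log\sum_{j\le T}p_j\sim(r+1)(A/r^r)^{1/(r+1)}T^{r/(r+1)}$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $1\le e\le\rho-1$. At most $\exp(\kappa^\rho n^{e/(e+1)})$ smooth toric Fano
varieties of rank $\rho$ and dimension at most $n$ have $\dim J\le e$ for all
parity classes $J$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coords} it suffices to specify, for each of at most $2^\rho$
parity classes, the multiset $\{\iota(d_v):v\in J\}$. Its affine span is
determined by at most $\rho$ points of norm at most $6\rho n$, which leaves
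$\exp(\kappa\rho^2\log(\rho n))$ choices. This span projects injectively to
some set of $e$ coordinates. The projected multiset has at most $3n$ elements
and total norm at most $6\rho n$. Apply Lemma~\ref{lem:partitions}(1), and
absorb the remaining factors using $\log n\le2\sqrt n$.
\end{proof}

For $\rho\ge3$, Propositions~\ref{prop:dichotomy} and~\ref{prop:count} show
that each of the following two sets has at most
\begin{equation}\label{eq:small}
\exp\bigl(\kappa^\rho n^{(\rho-2)/(\rho-1)}\bigr)
\end{equation}
elements: the Fano $n$-folds of rank $\rho$ that are not projective bundles,
and the possible bases $Y$ of those that are.

\begin{theorem}\label{thm:total}
For fixed $\rho\ge3$ we have $\log F_\rho(n)\sim c_\rho n^{(\rho-1)/\rho}$.
\end{theorem}

\begin{proof}
Put $r=\rho-1$. By Lemma~\ref{lem:twists} each base carries at most $\pi_0(n)$
bundles of dimension $n$, because the number of zero twists is determined by
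the dimension. Together with \eqref{eq:small} and
Lemma~\ref{lem:partitions}(2), this gives the upper bound.

Conversely, take a multiset counted by $\pi_1(n-\rho)$ and adjoin two zero
vectors, obtaining $a_0,\dots,a_k$ with $k+\sum_i\|a_i\|\le n-r$. We can choose
$m_l\ge\max(1,\sum_ia_{il})$ with $\sum_lm_l=n-k$. Then
$X(m_\bullet;a_\bullet)$ is a Fano $n$-fold by \eqref{eq:fano}. Distinct
multisets of this kind are not translates of one another, so
\begin{equation}\label{eq:Flower}
F_\rho(n)\ge\pi_1(n-\rho)/\rho! .
\end{equation}
Lemma~\ref{lem:partitions}(2) finishes the proof.
\end{proof}

\section{Semistability and Hermitian--Einstein metrics}

Let $X\to Y$ be a projective bundle with $\rho\ge3$, and put $r=\rho-1$. The
relative tangent bundle has rank $k$ and first Chern class
$\sum_{i\in\Phi}d_i$. It fails to destabilize $T_X$ exactly when
\begin{equation}\label{eq:relative}
\sum_{i\in\Phi}w_i\le k .
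\end{equation}
We show that this forces nearly all twists to lie close to a hyperplane. Call
an affine function on $\RR^r$ \emph{normalized} if the largest absolute value
of a coefficient of its linear part is $1$.

\begin{lemma}\label{lem:slab}
If \eqref{eq:relative} holds for a K\"ahler class, then there is a normalized
affine function $\lambda$ with $|\lambda(a_i)|\le\rho\,|1-w_i|$ for all
$i\in\Phi$.
\end{lemma}

\begin{proof}
Write the restriction of $\gamma$ to $\Pic Y$ as $\sum_l\gamma_l\Gamma_l$. By
\eqref{eq:relative},
\[
\sum_l\gamma_l\,(-K_Y\cdot\Gamma_l)=\sum_{v\notin\Phi}w_v\ge\dim Y .
\]
The degrees $-K_Y\cdot\Gamma_l$ are positive, with sum at most
$\dim Y+r\le\rho\dim Y$. Hence $\max_l|\gamma_l|\ge1/\rho$. Now
$w_i-1=w_0-1+\sum_l\gamma_l(a_{0l}-a_{il})$ is an affine function of $a_i$.
Divide it by $\max_l|\gamma_l|$.
\end{proof}

\begin{definition}
The bundle is \emph{thin} if some normalized affine function $\lambda$ has
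$|\lambda(a_i)|\le1/4$ for all but at most $520\rho^3$ indices $i$.
\end{definition}

\begin{proposition}\label{prop:thin}
The bundle is thin in each of the following cases:
\begin{enumerate}
\item $T_X$ is semistable for some K\"ahler class;
\item $T_{X/Y}$ does not destabilize $T_X$ with respect to $-K_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases \eqref{eq:relative} holds. By Lemma~\ref{lem:slab} it suffices to
bound the number of $i\in\Phi$ with $|1-w_i|>1/(4\rho)$. In case (1) there are
at most $4\rho^2$, by Lemma~\ref{lem:weights}(1).

In case (2) put $\eta_i=1-w_is_i\in[0,1]$ and
$\theta_i=|\sqrt{w_i}-\sqrt{s_i}|$. Lemma~\ref{lem:weights}(2) gives
$\sum_{i\in\Phi}\eta_i\le\rho$. Since $\sum_{i\in\Phi}b_i=k+1$ on $P$, we have
$\sum_{i\in\Phi}s_i=k+1$. Using $\sqrt{1-\eta_i}\ge1-\eta_i$, we obtain
\[
\sum_{i\in\Phi}\theta_i^2\le k+(k+1)-2\sum_{i\in\Phi}(1-\eta_i)<2\rho .
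\]
Thus all but $512\rho^3+8\rho^2$ indices satisfy $\theta_i\le1/(16\rho)$ and
$\eta_i\le1/(8\rho)$. As $\min(w_i,s_i)\le1$, these indices have
$\sqrt{w_i}\le1+\theta_i\le2$, and therefore
\[
|w_i-1|\le\sqrt{w_i}\,\theta_i+(1-\sqrt{w_is_i})
\le2\theta_i+\eta_i\le\frac1{4\rho}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:typical}
For all $n$ and $\rho\ge3$, all but at most
$\exp(\kappa^\rho n^{(\rho-2)/(\rho-1)})$ smooth toric Fano $n$-folds of rank
$\rho$ are projective bundles $X\to Y$ for which $T_{X/Y}$ destabilizes $T_X$
with respect to $-K_X$ and $T_X$ is unstable for every K\"ahler class. In
particular,
\[
\log S^+_\rho(n)\le\kappa^\rho n^{(\rho-2)/(\rho-1)} .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:small} and Proposition~\ref{prop:thin}, it suffices to count the
thin bundles over a fixed base. Their twists have total norm at most $n$. The
at most $520\rho^3$ exceptional twists can be chosen in
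$\exp(\kappa\rho^4\log n)$ ways.

Suppose that there is a non-exceptional twist. Then the constant term of
$\lambda$ has absolute value at most $n+1$. After choosing a coordinate and a
sign, we may assume that the first coefficient of $\lambda$ is $1$. Round the
other linear coefficients to the nearest multiples of $1/(8n)$, and the
constant term to the nearest multiple of $1/8$. There are at most
$(\kappa n)^r$ possible results $\tilde\lambda$, and
$|\tilde\lambda(a_i)|\le3/8$ for every non-exceptional twist. Since this is
less than $1/2$, the first coordinate of such a twist is determined by its
other $r-1=\rho-2$ coordinates. Lemma~\ref{lem:partitions}(1), with $e=\rho-2$,
now bounds the number of possibilities.
\end{proof}

\begin{corollary}\label{cor:uniform}
There is an absolute constant $c>0$ such that, for
$3\le\rho\le c(\log n)^{1/3}$, the exceptions in Theorem~\ref{thm:typical}
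number at most $e^{-\sqrt n}F_\rho(n)$.
\end{corollary}

\begin{proof}
Put $q=\lfloor(n/4\rho)^{1/\rho}\rfloor$. Every set of nonzero vectors in
$\{0,\dots,q-1\}^r$ is counted by $\pi_1(n-\rho)$. By \eqref{eq:Flower},
\[
\log F_\rho(n)\ge(q^r-1)\log2-\log\rho!,\qquad
q^r\ge\frac{n^{(\rho-1)/\rho}}{2^{\rho+2}\rho}.
\]
The ratio of $n^{(\rho-1)/\rho}$ to $n^{(\rho-2)/(\rho-1)}$ is at least
$n^{1/\rho^2}\ge\exp(\rho/c^3)$. For small $c$ we therefore have
$\log F_\rho(n)\ge2\kappa^\rho n^{(\rho-2)/(\rho-1)}$, where $\kappa$ is the
constant of Theorem~\ref{thm:typical}.
\end{proof}

\section{The K\"ahler--Einstein condition}

\begin{theorem}\label{thm:convex}
If $X$ is K\"ahler--Einstein, then each $d_v$ is a vertex of the convex hull of
$\{d_y:y\in I\}$.
\end{theorem}

\begin{proof}
Suppose otherwise. After relabelling, $d_0=\sum_{i=1}^p\lambda_id_i$ with
$p\ge2$, $\lambda_i>0$, $\sum_i\lambda_i=1$ and $d_1,\dots,d_p$ distinct. By
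\eqref{eq:survival}, each of $G_0,\dots,G_p$ has integral $1$. For $0<\tau<1$
and $i\ge1$, define $t_i(\tau)$ by $\int_0^{t_i}G_i=\tau$, so that
$t_i'=1/G_i(t_i)$. Put
\[
t=\Bigl(\sum_i\frac{\lambda_i}{t_i}\Bigr)^{-1},\qquad
\mu_i=\frac{\lambda_it}{t_i}.
\]
Then $\sum_i\mu_i=1$ and $td_0=\sum_i\mu_it_id_i$. Log-concavity of the volume
gives
\begin{equation}\label{eq:BM}
G_0(t)\ge\prod_iG_i(t_i)^{\mu_i}.
\end{equation}
The $d_i$ are primitive, because each belongs to a basis. They are distinct, so
the classes $t_id_i$ are distinct. For small $\tau$ the classes $-K_X-t_id_i$
are ample, and \eqref{eq:BM} is then strict.

The weighted arithmetic--geometric mean inequality and
$\sum_i\mu_i\log(\mu_i/\lambda_i)\ge0$ give
\[
t'=\sum_i\mu_i\,\frac{\mu_i}{\lambda_iG_i(t_i)}
\ge\prod_i\Bigl(\frac{\mu_i}{\lambda_i}\Bigr)^{\mu_i}\prod_iG_i(t_i)^{-\mu_i}
\ge\prod_iG_i(t_i)^{-\mu_i}.
\]
Hence $s_0\ge\int_0^1G_0(t)\,t'\,d\tau>1$, a contradiction.
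\end{proof}

Lattice points in convex position are sparse. We use Andrews's theorem
\cite{Andrews}: a full-dimensional lattice polytope $\Pi\subset\RR^D$ has
$O_D(\vol(\Pi)^{(D-1)/(D+1)})$ vertices.

\begin{theorem}\label{thm:KE}
Fix $\rho\ge3$. On a K\"ahler--Einstein toric Fano $n$-fold of rank $\rho$, the
$d_v$ take only $O(n^{\beta_\rho})$ distinct values. Consequently
$\log E_\rho(n)=O(n^{\beta_\rho}\log n)$.
\end{theorem}

\begin{proof}
Put $e=\rho-2$, $\beta=\beta_\rho$ and $Q=n^{1-\beta}$. One checks that
\[
\beta=\max\Bigl\{\frac{e^2-e}{e^2+1},\ \frac{e^2}{e^2+2e+2}\Bigr\}.
\]
The two resulting lower bounds on $\beta$ are equivalent, respectively, to
\begin{equation}\label{eq:beta}
Q^{e(e-1)/(e+1)}\le n^\beta,\qquad
(Q^{e+1}/n)^{e/(e+2)}\le n^\beta .
\end{equation}
Consider a set of lattice points in convex position, of norm at most $Q$, whose
affine span has dimension $D\le e$. Project it injectively to $D$ coordinates.
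Andrews's theorem and the first inequality of \eqref{eq:beta} show that the set
has $O(n^\beta)$ elements.

It suffices to bound the number of values on each parity class $J$. Suppose
first that $\dim J\le e$. By Lemma~\ref{lem:coords}, only $O(n/Q)=O(n^\beta)$
rays have $\|\iota(d_v)\|>Q$. The remaining values are in convex position by
Theorem~\ref{thm:convex}, so the preceding paragraph applies.

Otherwise, by Proposition~\ref{prop:dichotomy}, $J$ consists of fibre rays of a
projective bundle. The twists $a_i\in\ZZ^{e+1}$ are the images of the $d_i$
under an injective affine map, so their distinct values are in convex position.
Since $T_X$ is $(-K)$-semistable, Lemmas~\ref{lem:weights}(1)
and~\ref{lem:slab} give a normalized $\lambda$ with
$\sum_i|\lambda(a_i)|\le\rho^2$. Also $\sum_i\|a_i\|\le n$. After discarding
$O(n/Q)$ indices, all twists lie in
\[
\{x\in[0,Q]^{e+1}:\ |\lambda(x)|\le Q/n\},
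\]
a convex set of volume at most $2Q^{e+1}/n$. If they span affinely, apply
Andrews's theorem and the second inequality of \eqref{eq:beta}. If they do not,
apply the bound for $D\le e$. In both cases there are $O(n^\beta)$ values.

Finally, $X$ is determined by the distinct vectors $\iota(d_v)$ and their
multiplicities. These are $O(n^\beta)$ integers of size $O(n)$.
\end{proof}

\section{Cyclically twisted projective bundles}\label{sec:twists}

It remains to show that the exponent in Theorem~\ref{thm:typical} is attained
by anticanonically stable tangent bundles. Throughout this section
$\omega=-K_X$. We first restate \eqref{eq:criterion} in the Picard group. Put
$\varepsilon_v=1-w_v$, so that $\sum_v\varepsilon_v=\rho$.

\begin{lemma}\label{lem:dual}
Suppose that $\varepsilon_v>0$ for all $v$, and that
$\sum_{d_v\in W}\varepsilon_v<\dim W$ for every subspace
$0\ne W\subsetneq\Pic(X)_\QQ$. Then $T_X$ is $(-K)$-stable.
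\end{lemma}

\begin{proof}
Let $V$ be as in \eqref{eq:criterion}. Put $U=\{v:u_v\notin V\}$ and let $W$ be
the span of $(d_v)_{v\in U}$. The annihilator of $V$ is the space of linear
relations among these classes, so $n-\dim V=|U|-\dim W$. Therefore
\[
\sum_{u_v\in V}w_v-\dim V=\sum_{v\in U}\varepsilon_v-\dim W .
\]
If $W$ is proper, the right side is negative by hypothesis. If $\dim W=\rho$,
it is negative because $U\ne I$.
\end{proof}

Let $r=\rho-1\ge2$, and let $Z\subset\RR^r$ be the hyperplane of vectors with
coordinate sum zero. The cyclic shift of coordinates acts on $Z$ and fixes only
the origin.

\begin{theorem}[cyclic twists]\label{thm:cyclic}
Let $a_0,\dots,a_k\in Z\cap\ZZ^r$ be a shift-invariant multiset such that no
affine hyperplane of $Z$ contains more than $(k+1)/r$ of its members. If
$X=X(m,\dots,m;a_\bullet)$ is Fano, then $T_X$ is $(-K)$-stable.
\end{theorem}

\begin{proof}
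The shift induces an automorphism of the fan. Hence all the classes $H_l$ have
the same weight $\alpha$. Because $a_i\in Z$, all fibre rays have the same
weight $\gamma(\xi)$. Put
\[
\delta=(m+1)(1-\alpha),\qquad
\delta_0=(k+1)(1-\gamma(\xi))=r+1-r\delta .
\]
We claim that $1/r<\delta<1$, or equivalently $1<\delta_0<r$.

\emph{The weight as an integral.} Shift invariance gives $\sum_ia_i=0$. The
polytope $P$ projects onto the simplex
$\Delta=\{x\in\RR^{k+1}_{\ge0}:\sum_ix_i=k+1\}$. Its fibre over $x$ is a
product of $r$ simplices of dimension $m$, with edge lengths
\[
L_l=m+1+y_l>0,\qquad y=\sum_ix_ia_i\in Z .
\]
The $a_i$ span $Z$ affinely. So Lebesgue measure on $\Delta$ pushes forward to
a log-concave, shift-invariant density $g$ on $Z$. Put $h=\prod_lL_l^m$, and
let $\EE$ be the mean for the probability density proportional to $gh$.
Comparing the volume of a facet with that of $P$ gives $\alpha=m\,\EE[1/L_l]$.

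\emph{The upper bound.} Since $\sum_lL_l=r(m+1)$, Jensen's inequality gives
$\sum_l1/L_l>r/(m+1)$ for $y\ne0$. Thus $\alpha>m/(m+1)$, which says that
$\delta<1$.

\emph{The lower bound.} Each nonempty superlevel set $K=\{g>t\}$, $t>0$, is
convex and shift-invariant, so it contains the origin. If $K$ has positive
volume, the divergence theorem on $Z$ gives
\[
\int_K\operatorname{div}(hy)=\int_{\partial K}h\,\langle y,\nu\rangle>0 .
\]
Integrating over $t$ yields $\int_Zg\operatorname{div}(hy)>0$. Now
\[
\frac{\operatorname{div}(hy)}h=r-1+m\sum_l\frac{y_l}{L_l}
=r(m+1)-1-m(m+1)\sum_l\frac1{L_l},
\]
and the mean of this expression is $r\delta-1$. This proves the claim. In
particular, all $\varepsilon_v$ are positive.

\emph{The subspace inequalities.} Let $0\ne W\subsetneq\Pic(X)_\QQ$ contain $j$
of the classes $H_l$ and a fraction $\phi$ of the $k+1$ fibre classes. We must
show that $j\delta+\phi\delta_0<\dim W$. For $\phi=0$ this follows from
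$\delta<1$.

If $\phi>0$, then $W'=W\cap\Pic(Y)_\QQ$ has dimension $\dim W-1\le r-1$, where
$Y=(\PP^m)^r$. Identify $\Pic(Y)_\QQ$ with $\QQ^r$. If $W'=Z\cap\QQ^r$, then
$j=0$ and $\phi\delta_0<r=\dim W$. Otherwise the $a_i$ with $d_i\in W$ lie in a
translate of the proper subspace $W'\cap Z$ of $Z$. Then $\phi\le1/r$, and
\[
j\delta+\phi\delta_0<j+1\le\dim W .
\]
Lemma~\ref{lem:dual} now gives stability.
\end{proof}

\begin{theorem}\label{thm:lower}
For each $\rho\ge3$ there is $c>0$ such that
$\log S_\rho(n)\ge c\,n^{(\rho-2)/(\rho-1)}$ for all large $n$.
\end{theorem}

\begin{proof}
Let $q=\lfloor c'n^{1/r}\rfloor$, with $c'>0$ small in terms of $r$, and let
$\Omega=Z\cap\ZZ^r\cap[-q,q]^r$. Then $|\Omega|\asymp q^{r-1}$, and an affine
hyperplane of $Z$ contains at most $(2q+1)^{r-2}$ points of $\Omega$.

Give each nonzero shift orbit in $\Omega$ multiplicity one or two. Give the
origin the multiplicity in $\{1,\dots,r\}$ for which the resulting multiset
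$a_0,\dots,a_k$ has $k\equiv n\pmod r$. Put $m=(n-k)/r$. We have
$k+1\le2|\Omega|+r$, so $(k+1)q\le m$ when $c'$ is small and $n$ is large. Thus
\eqref{eq:fano} holds. For large $q$ the hyperplane condition of
Theorem~\ref{thm:cyclic} holds as well.

We obtain at least $2^{(|\Omega|-1)/r}$ multisets, each defining a Fano
$n$-fold with stable tangent bundle. They all have sum zero, so no two are
translates. By Example~\ref{ex:bundles},
\[
\log S_\rho(n)\ge\frac{|\Omega|-1}{r}\log2-\log\rho!,
\]
and $|\Omega|\asymp n^{(r-1)/r}$.
\end{proof}

Since $S_\rho(n)\le S_\rho^+(n)$, this completes the proof of
Theorem~\ref{thm:main}. None of the varieties just constructed is
K\"ahler--Einstein: the class belonging to the zero twist is the average of the
other fibre classes, which Theorem~\ref{thm:convex} forbids.

\section{Further observations and open questions}\label{sec:open}

\subsection{Polystable tangent bundles}
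If $T_X$ is $(-K)$-polystable but not stable, then $X$ is a nontrivial product
of toric Fano manifolds with stable tangent bundles
\cite[Corollary~5.3]{Wuebben}. The factors have rank less than $\rho$. By
Theorem~\ref{thm:typical} and the rank-two result of \cite{HNS}, there are at
most $\exp(O(n^{(\rho-3)/(\rho-2)}+\log n))$ such products. Comparing with
Theorem~\ref{thm:lower}, in each rank $\rho\ge3$ almost every anticanonically
Hermitian--Einstein tangent bundle is stable.

\subsection{Unrestricted Picard rank}
Parity classes give no information once $2^\rho$ is much larger than $n$. The
growth rates also change, even for the most restrictive of our conditions.

\begin{proposition}
There are at least $n^{n/2-o(n)}$ K\"ahler--Einstein toric Fano $n$-folds.
\end{proposition}

\begin{proof}
Let $m\ge2$ and let $A_1,\dots,A_r$ be $m$-element subsets of $\{1,\dots,k\}$.
Form the toric $(\PP^1)^k$-bundle over $(\PP^m)^{2r}$ with fibre rays
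$\pm e_1,\dots,\pm e_k$ in which, for each $j$ and each sign, the $m+1$ rays of
one base factor sum to $\pm\sum_{i\in A_j}e_i$. Its primitive relations have
degrees one and two, so it is Fano. Its fan is invariant under permutations of
the rays of a base factor, and under the involution that negates the $e_i$ and
exchanges paired factors. No nonzero linear form is invariant under all of
these. Hence the barycenter vanishes, as in \cite{BS}.

The primitive relations recover the $A_j$ up to relabelling, so we obtain at
least $\binom km^r/(k!\,r!)$ varieties of dimension $k+2rm$. Take
$m=\lfloor\log n\rfloor$, $r=\lfloor(n-n/m)/(2m)\rfloor$ and $k=n-2rm$. The
logarithm of this number is then at least $\frac n2\log n-O(n\log\log n)$.
\end{proof}

\subsection{Open questions}
\begin{enumerate}
\item Does the proportion of semistable tangent bundles tend to zero when all
Picard ranks are counted together? We expect so, but our argument reaches only
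$\rho\le c(\log n)^{1/3}$.
\item Does $n^{-(\rho-2)/(\rho-1)}\log S_\rho(n)$ converge, and is the limit the
same for $S_\rho^+(n)$?
\item Is the number of distinct classes $d_v$ on a K\"ahler--Einstein toric
Fano manifold bounded in terms of $\rho$ alone? If so, $E_\rho(n)$ grows at
most polynomially.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Andrews} G.~E. Andrews, \emph{A lower bound for the volume of strictly
convex bodies with many boundary lattice points}, Trans. Amer. Math. Soc.
\textbf{106} (1963), 270--279.

\bibitem{Ball} K.~Ball, \emph{Logarithmically concave functions and sections of
convex sets in $\RR^n$}, Studia Math. \textbf{88} (1988), 69--84.

\bibitem{Batyrev91} V.~V. Batyrev, \emph{On the classification of smooth
projective toric varieties}, Tohoku Math. J. \textbf{43} (1991), 569--585.

\bibitem{Batyrev99} V.~V. Batyrev, \emph{On the classification of toric Fano
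4-folds}, J. Math. Sci. \textbf{94} (1999), 1021--1050.

\bibitem{BS} V.~V. Batyrev and E.~N. Selivanova, \emph{Einstein--K\"ahler
metrics on symmetric toric Fano manifolds}, J. Reine Angew. Math. \textbf{512}
(1999), 225--236.

\bibitem{Busemann} H.~Busemann, \emph{A theorem on convex bodies of the
Brunn--Minkowski type}, Proc. Nat. Acad. Sci. USA \textbf{35} (1949), 27--31.

\bibitem{Casagrande} C.~Casagrande, \emph{The number of vertices of a Fano
polytope}, Ann. Inst. Fourier \textbf{56} (2006), 121--130.

\bibitem{ChenLai} Y.-A. Chen and C.-J. Lai, \emph{On slope unstable Fano
varieties}, arXiv:2601.18526.

\bibitem{CJV} S.~Choi, H.~Jang and M.~Vall\'ee, \emph{Complete non-singular
toric varieties with Picard number 4}, arXiv:2504.18134.

\bibitem{ChoiPark} S.~Choi and H.~Park, \emph{Wedge operations and torus
symmetries II}, arXiv:1507.08306.

\bibitem{HR} G.~H. Hardy and S.~Ramanujan, \emph{Asymptotic formulae for the
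distribution of integers of various types}, Proc. London Math. Soc. (2)
\textbf{16} (1917), 112--132.

\bibitem{HenkLinke} M.~Henk and E.~Linke, \emph{Cone-volume measures of
polytopes}, Adv. Math. \textbf{253} (2014), 50--62.

\bibitem{HNS} M.~Hering, B.~Nill and H.~S\"u\ss, \emph{Stability of tangent
bundles on smooth toric Picard-rank-2 varieties and surfaces},
arXiv:1910.08848.

\bibitem{Kanemitsu} A.~Kanemitsu, \emph{Fano manifolds and stability of tangent
bundles}, J. Reine Angew. Math. \textbf{774} (2021), 163--183.

\bibitem{Kleinschmidt} P.~Kleinschmidt, \emph{A classification of toric
varieties with few generators}, Aequationes Math. \textbf{35} (1988), 254--266.

\bibitem{Kobayashi} S.~Kobayashi, \emph{Differential geometry of complex vector
bundles}, Princeton University Press, 1987.

\bibitem{Mabuchi} T.~Mabuchi, \emph{Einstein--K\"ahler forms, Futaki invariants
and convex geometry on toric Fano varieties}, Osaka J. Math. \textbf{24}
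(1987), 705--737.

\bibitem{Obro} M.~\O bro, \emph{An algorithm for the classification of smooth
Fano polytopes}, arXiv:0704.0049.

\bibitem{Peternell} T.~Peternell, \emph{Subsheaves in the tangent bundle:
integrability, stability and positivity}, ICTP Lect. Notes \textbf{6} (2001),
285--334.

\bibitem{Reynolds} W.~Reynolds, Ph.D. thesis, 2023; results quoted from
\cite[\S8.1]{Wuebben}.

\bibitem{Steffens} A.~Steffens, \emph{On the stability of the tangent bundle of
Fano manifolds}, Math. Ann. \textbf{304} (1996), 635--643.

\bibitem{UY} K.~Uhlenbeck and S.-T. Yau, \emph{On the existence of
Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl.
Math. \textbf{39} (1986), S257--S293.

\bibitem{WZ} X.-J. Wang and X.~Zhu, \emph{K\"ahler--Ricci solitons on toric
manifolds with positive first Chern class}, Adv. Math. \textbf{188} (2004),
87--103.

\bibitem{Wuebben} B.~J. Wuebben, \emph{Slope stability of tangent bundles of
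smooth toric Fano varieties}, arXiv:2608.20411.

\end{thebibliography}

\end{document}
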